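\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}

\begin{document}
\title[Walls for finite and infinite Shephard groups]{Walls in Milnor fiber complexes\\ of finite and infinite Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group with a Coxeter-like presentation acts on a complex of cosets, known for finite groups as the Milnor fiber complex. Miller, extending work of Abramenko, determined the finite groups for which all walls of this complex are complexes of the same kind. We remove the assumption that the group is finite. The answer is a condition on subdiagrams with at most four vertices, and it comes with the diagram of each wall. For a class of groups containing all the finite ones and all Coxeter groups, we also decide for each finite subgroup whether its fixed subcomplex is a Milnor fiber complex. Finally, we show that $G_{26}$ is an exception to Miller's theorem on Milnor walls.
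\end{abstract}
\maketitle

\section{Introduction}
\noindent
A wall of a Coxeter complex need not be a Coxeter complex. For finite Coxeter groups Abramenko \cite{A} found that the obstructions are the subdiagrams $D_4$, $F_4$, and $H_4$. Miller \cite{M} studied the same question for the Milnor fiber complex of a finite group with a Coxeter-like presentation, and found two more obstructions, $G_{25}$ and $G_{26}$.

Both the presentation and the complex make sense for infinite groups. Our first main theorem (Theorem~\ref{T:A}) answers the question in that generality. It attaches a labeled graph to each generator, and says that the walls are Milnor fiber complexes exactly when these graphs fit together along the odd edges of the diagram.

Our second main theorem (Theorem~\ref{T:B}) treats walls one at a time, together with fixed subcomplexes of every codimension. It holds for a smaller class of groups, which still contains all the groups of \cite{M}.

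\subsection{}
A {\it diagram} $\Gamma$ on a finite set $R$ consists of vertex labels $p_s$ and edge labels $m_{st}=m_{ts}$ ($s\neq t$) in $\{2,3,\ldots,\infty\}$, with $p_s=p_t$ whenever $m_{st}$ is odd. Its {\it Shephard group} is
\[
G=G(\Gamma)=\langle\, R\mid s^{p_s}=1,\ \ sts\cdots=tst\cdots\ \ (m_{st}\text{ letters on each side})\,\rangle,
\]
where relations with an infinite label are omitted. We do not assume that $G$ is finite. {\it Throughout, the vertex labels of $\Gamma$ are finite.} Infinite vertex labels will occur only in the diagrams that describe its walls and fixed subcomplexes.

\subsection{Preliminaries}
Connectedness refers to the graph of edges with $m_{st}\geq3$, and $p[m]q[m']r\cdots$ denotes a linear diagram. For $T\subset R$ let $G(T)$ be the group of the subdiagram on $T$, and let $G_T=\langle T\rangle\subset G$ be its image. Let $W(T)$ be the Coxeter group obtained by changing the vertex labels to $2$. Call $T$ {\it spherical} if $W(T)$ is finite, and then let $w_T$ be its longest element. We write $T+u$ for $T\cup\{u\}$.

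\subsubsection{}
The {\it cells} of $\Delta=\Delta(\Gamma)$ are the cosets $gG_I$ ($I\subset R$), each taken together with its {\it index set} $I$. An inclusion $hG_J\subset gG_I$ of cells is understood to entail $J\subset I$, and then $gG_I$ is a {\it face} of $hG_J$. Thus $gG_I$ is a simplex with $|R\setminus I|$ vertices. When $G$ is finite, $\Delta$ is the Milnor fiber complex of \cite{O,M}. We use the name {\it Milnor fiber complex} for any complex isomorphic to some $\Delta(\Gamma')$, where $\Gamma'$ may have infinite labels. For finite complexes this is the usual notion.

For a subgroup $H\subset G$ let $\Delta^H$ be the subcomplex of cells fixed by $H$ under left translation. Its {\it chambers} are its maximal simplices, that is, its minimal cosets. A {\it wall} is a subcomplex $\Delta^r=\Delta^{\langle r\rangle}$, where $r\neq1$ is conjugate to a power of a generator.

\subsubsection{}
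For connected spherical $T$ let $d(T)$ be the smallest basic degree of the reflection group $G(T)$ if that group is finite, and $\infty$ otherwise. For spherical $J$ define a labeled graph $\Gamma^J$ as follows.
\begin{itemize}
\item Its vertices are the $u\notin J$ with $J+u$ spherical.
\item The label of $u$ is $\theta_J(u)=d(T)$, where $T$ is the component of $J+u$ containing $u$.
\item If $J+u+v$ is spherical, then $W(J)$ fixes a circle in the Coxeter complex of $W(J+u+v)$, and the edge label $\mu_J(u,v)$ is half the number of edges of this circle. Otherwise $\mu_J(u,v)=\infty$.
\end{itemize}
Table~\ref{Table} gives the labels of $\Gamma^s=\Gamma^{\{s\}}$.

\subsubsection{}
Let $u$ be a vertex of $\Gamma^J$. Conjugation by $w_{J+u}$ permutes $J+u$, taking $J$ to $J'$ and $u$ to $u'$, say. We call the passage from $J$ to $J'$ a {\it move}. It comes with the bijection $\tau\colon R\setminus J\to R\setminus J'$ that takes $u$ to $u'$ and fixes the other elements. Call $J$ {\it coherent} if for each move $K\to K'$, in each sequence of moves starting at $J$, the map $\tau$ restricts to an isomorphism $\Gamma^K\to\Gamma^{K'}$ of labeled graphs.

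\subsection{}
Our first theorem needs no hypothesis on $G$.

\begin{thm}\label{T:A}
Each wall of $\Delta$ is a Milnor fiber complex if and only if
\begin{enumerate}[\rm(a)]
\item every $m_{st}$ is finite, and
\item whenever $m_{st}$ is odd, $\theta_s(u)=\theta_t(u)$ and $\mu_s(u,v)=\mu_t(u,v)$ for all $u\neq v$ outside $\{s,t\}$ in the second equation, and all $u$ outside $\{s,t\}$ in the first.
\end{enumerate}
In that case the wall of each nontrivial power of $s\in R$ is isomorphic to $\Delta(\Gamma^s)$.
\end{thm}

The five obstructions in the finite case are instances of (b), so we recover \cite[Theorem~1]{M}.

\begin{cor*}[Miller]
For finite $G$, all walls are Milnor fiber complexes precisely when none of $D_4$, $F_4$, $H_4$, $G_{25}$, $G_{26}$ is a subdiagram.
\end{cor*}

Here are some infinite examples. If all edge labels are even integers, then (b) is vacuous. The triangle with edge labels $3$ and vertex labels $p$ satisfies (b), and its walls are regular trees of valence $2,4,8,20,\infty$ for $p=2,3,4,5,{\geq6}$. The diagram $2[5]2[3]2[4]q$ satisfies (b), and its walls have diagrams $2[6]2[4]q$ and $2[5]2[4]q$. On the other hand, (b) fails for every diagram that contains $p[3]p[m]q$ with $p,m\geq3$.

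\subsection{}
Call $\Gamma$ {\it mild} if $G$ is finite, or if every connected spherical subdiagram with at least three vertices defines a finite group other than $G_{32}$. Coxeter diagrams are mild, and subdiagrams of mild diagrams are mild.

\begin{thm}\label{T:B}
Let $\Gamma$ be mild, let $H\subset G$ be a finite subgroup, and let $gG_J$ be a chamber of $\Delta^H$. Then $J$ is spherical. The subcomplex $\Delta^H$ is a Milnor fiber complex if and only if $J$ is coherent and $J+u$ is spherical for all $u\in R$. In that case $\Delta^H\cong\Delta(\Gamma^J)$.
\end{thm}

For instance, in $G_{26}$ the walls of the reflections of order $2$ are Milnor fiber complexes of $G_5=G(3[4]3)$, and the other walls are not Milnor fiber complexes.

We prove Theorem~\ref{T:B} in Section~\ref{S:Mild} by making $G(\Gamma^J)$ act on the chambers of $\Delta^H$. In Section~\ref{S:Walls} we deduce Theorem~\ref{T:A}. The main difficulty there is that $G(T)\to G_T$ is not known to be injective in general (see \cite{G2,PST}). We use linear representations to show that a diagram whose walls are all Milnor fiber complexes must be mild.

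\begin{remark}
We claim no novelty for walls of Coxeter groups, which are the subject of \cite{A}. Moves come from the groupoid of Brink and Howlett \cite{BrH}; see \cite{Al} for the case of one reflection. Their lifts to $G$ are the elementary ribbons of Artin group theory \cite{Go,GHLY}, and Godelle \cite{Go} used CAT(0) geometry to study normalizers by means of ribbons. The curvature results that we need are due to Moussong, Charney--Davis \cite{CD}, and Goldman \cite{G1,G2}.
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{T:B} holds without mildness, or whether Theorem~\ref{T:A} holds when $\Gamma$ itself has infinite vertex labels.
\end{remark}

\section{Spherical diagrams}\label{S:Sph}
\noindent
This section describes $\Delta^H$ when $R$ is spherical. We define rotations in \S\ref{SS:Rot}, collect known results in \S\ref{SS:Known}, and apply them in \S\ref{SS:Fix}.

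\subsection{Rotations}\label{SS:Rot}
Two reduced words for the same element of $W(R)$ differ by braid relations, so they give the same element of $G$. For spherical $T$ let $\delta_T\in G$ be the element obtained in this way from $w_T$. Conjugation by $\delta_T$ permutes $T$ just as conjugation by $w_T$ does. So if $c=gG_K$ and $u$ is a vertex of $\Gamma^K$, then
\[
c\,\delta_{K+u}=g\,\delta_{K+u}G_{K'}
\]
is a cell with index set $K'$ inside the {\it panel} $gG_{K+u}$ of $c$. We call it a {\it rotation} of $c$. It is fixed by $H$ if and only if $c$ is. Two cells are {\it joined by rotations} if one is obtained from the other by rotations and their inverses.

The {\it link} of a cell $gG_T$ of $\Delta^H$ consists of the fixed cells that it contains. If $G(T)\to G$ is injective, then this link is a copy of $\Delta(T)^{g^{-1}Hg}$, where $\Delta(T)$ is the complex of the subdiagram on $T$.

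\subsection{Known results}\label{SS:Known}
In (F1)--(F3) the diagram is connected and $G$ is finite. We write $d=d(R)$ and let $V$ be the reflection representation.
\begin{enumerate}[(F1)]
\item The set $R$ is spherical. If $|R|\geq3$, then $G$ is a Coxeter group or one of
\[
G(q,1,n)\colon 2[3]2\cdots2[4]q,\qquad G_{25}\colon 3[3]3[3]3,
\]
\[
G_{26}\colon 3[3]3[4]2,\qquad G_{32}\colon 3[3]3[3]3[3]3,
\]
with $d=q,6,6,12$ respectively. Each $G(T)\to G$ is injective, and $G_T$ acts on $V$ by its reflection representation plus a trivial one \cite{K,C}; see also \cite[Table~1]{M}.

\item If $H\subset G$ and $k=\dim V^H$, then $\Delta^H$ is homotopy equivalent to a bouquet of $(d-1)^k$ spheres of dimension $k-1$. This is Orlik's theorem \cite{O}, \cite[\S2.3]{M}. It is stated there for cyclic $H$, but $\Delta$ embeds equivariantly in $V$ and each $V^H$ is the fixed space of a single element.

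\item If $w_R$ is central in $W(R)$, then $\delta_R$ is a scalar of order $d$. Otherwise $\delta_R^2$ is a scalar of order $d/2$. See the generators of the centers in the tables of \cite{BMR}.

\item Let $\Gamma=p[m]q$ with $3\leq m<\infty$ and generators $s,u$. Then $s,u$ have orders $p,q$, and the graph $\Delta$ has girth $2m$. (The braid relation gives a cycle of length $2m$, and the lower bound is \cite[Prop.~4.3]{G2} and \cite{G1}.) The group is finite exactly when $\varepsilon=2-m(1-1/p-1/q)$ is positive, and then $d=4/\varepsilon$.

Suppose that $G$ is infinite. Put $z=\delta_R$ for even $m$ and $z=\delta_R^2$ for odd $m$. Then $z$ is central of infinite order, and $G/\langle z\rangle$ is a triangle group \cite[\S3]{G2}. This quotient acts faithfully on the Euclidean or hyperbolic plane tiled by $m$-gons with vertex valences alternately $p$ and $q$. The generators $s,u$ are rotations about the ends $v_s,v_u$ of an edge, and they generate the stabilizers of these points. For odd $m$ the element $\delta_R$ interchanges $v_s$ and $v_u$. For even $m$ these points lie in different orbits.

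\item Let $R$ be spherical, and give each chamber of $\Delta$ the shape of the fundamental spherical simplex of $W(R)$. If each component of $\Gamma$ has at most two vertices or defines a finite group other than $G_{32}$, then $\Delta$ is CAT(1). This follows from \cite{G1} and (F4), since spherical joins preserve the CAT(1) condition.
\end{enumerate}

\subsection{Fixed subcomplexes}\label{SS:Fix}
In this subsection $\Gamma$ is mild, $R$ is spherical, and $H\subset G$ is any subgroup. By (F1) and (F4), all the maps $G(T)\to G$ are injective.

\begin{prop}\label{P:Sph}\leavevmode
\begin{enumerate}[\rm(i)]
\item The complex $\Delta^H$ is pure. It is simply connected if its dimension is at least $2$.
\item If $c=gG_J$ is a chamber of $\Delta^H$ and $R=J+u$ with $u\notin J$, then the chambers are the cells $c\,\delta_R^j$ $(j\in\ZZ)$, and there are $\theta_J(u)$ of them.
\item Any two chambers of $\Delta^H$ are joined by rotations.
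\end{enumerate}
\end{prop}

\begin{proof}
We prove (ii), and we prove that $\Delta^H$ is pure and homotopy equivalent to a bouquet of spheres of top dimension. The complex $\Delta^H$ is the join of the fixed subcomplexes of the projections of $H$ to the factors of $G$. In (ii), the components not containing $u$ contribute to $\delta_R$ an element of $G_J$. So we may assume that $\Gamma$ is connected.

Suppose that $G$ is finite, and let $gG_K$ be a chamber. Then $g^{-1}Hg$ fixes no nonempty simplex of $\Delta(K)$. By (F2), applied to the factors of $G_K$, it fixes no nonzero vector in the reflection representation of $G_K$. Hence $\dim V^H=|R\setminus K|$. This gives purity, and (F2) gives the homotopy type.

In (ii) there are now $d$ chambers by (F2), and we must show that $c\,\delta_R^j=c$ implies $d\mid j$. The equation says that $\delta_R^j$ lies in $G_J$ and normalizes the set $J$. Since $G_J$ fixes a nonzero vector, it contains no nontrivial scalar. By (F3) it remains to exclude odd $j$ when $w_R$ is not central. For Coxeter groups this is clear, because $w_R\notin W(J)$. In the other cases $\delta_R^j$ reverses a linear diagram with two, three, or four vertices. It can preserve $J$ only if $G=G_{25}$ and $J$ consists of the two ends. But then $G_J$ is abelian, so none of its elements interchanges the two ends.

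Suppose that $G$ is infinite, so that we are in the situation of (F4). There is nothing to prove if $H$ is trivial or fixes no vertex. Otherwise we may assume that $1\neq H\subset G_s$. Then $H$ fixes no edge of $\Delta$, and $v_s$ is its only fixed point in the plane. A fixed vertex $gG_s$ therefore has $gv_s=v_s$, so it equals $G_sz^j$ for some $j$. A fixed vertex $gG_u$ has $gv_u=v_s$, so $m$ is odd and the vertex equals $G_s\delta_R^{2j+1}$. The cells $G_s\delta_R^j$ are all fixed, and they are distinct because $\delta_R$ has infinite order. This proves (i) and (ii).

The links in $\Delta^H$ are complexes of the same kind, so those of positive dimension are connected. Hence any two chambers are joined by a sequence in which consecutive chambers share a panel. Applying (ii) in these panels gives (iii).
\end{proof}

We need more detail when $\Delta^H$ is a graph.

\begin{lem}\label{L:Graph}
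Let $gG_J$ be a chamber of $\Delta^H$ with $R\setminus J=\{u,v\}$. Suppose that every sequence of moves starting at $J$ preserves vertex labels. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item The vertices $u,v$ lie in different components of $\Gamma$, and $\mu_J(u,v)=2$.
\item The set $\{u,v\}$ is a component of $\Gamma$, and $\Gamma^J$ is this component.
\item The graph $\Gamma^J$ is $2[\mu]2$, $2[4]q$, or $3[4]3$, and $\Delta^H$ has $|G(\Gamma^J)|$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
Outside of (i) and (ii) we may assume that $\Gamma$ is connected with at least three vertices, so that $G$ is finite. For Coxeter groups (iii) holds by the definition of $\mu$. In the other cases number the vertices $r_1,r_2,\ldots$ from the left in (F1).

For $G(q,1,n)$ with $q\geq3$ and $u$ to the left of $v$, we have $\theta_J(u)=2$, $\theta_J(v)=q$, and $\mu_J(u,v)=4$. For $G_{26}$ with $J=\{r_3\}$ we have $\Gamma^J=3[4]3$. By Proposition~\ref{P:Sph}, every edge of $\Delta^H$ has ends of valences $\theta_J(u)$ and $\theta_J(v)$. So by (F2) the number $E$ of edges satisfies
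\[
E\bigl(1-1/\theta_J(u)-1/\theta_J(v)\bigr)=(d-1)^2-1.
\]
This gives $E=2q^2$ and $E=72$, which are the orders of $G(2[4]q)$ and $G(3[4]3)$.

Every remaining $J$ is connected by moves to one of the following sets, where a vertex label changes.
\[
\begin{array}{lll}
G_{25}: & \{r_1\}\to\{r_2\}, & \text{label of }r_3\colon\ 3\to4;\\
G_{26}: & \{r_1\}\to\{r_2\}, & \text{label of }r_3\colon\ 2\to3;\\
G_{32}: & \{r_1,r_2\}\to\{r_2,r_3\}, & \text{label of }r_4\colon\ 3\to6;\\
G_{32}: & \{r_1,r_3\}\to\{r_1,r_4\}, & \text{label of }r_2\colon\ 6\to4.
\end{array}
\]
These cases are excluded by the hypothesis.
\end{proof}

\section{Mild diagrams}\label{S:Mild}
\noindent
In this section $\Gamma$ is mild and $H\subset G$ is finite, except in Lemma~\ref{L:Hom}. After a topological result in \S\ref{SS:Top}, we construct the action of $G(\Gamma^J)$ in \S\ref{SS:Act}. In \S\ref{SS:Par} we use it to embed the parabolic subgroups, and in \S\ref{SS:B} we prove Theorem~\ref{T:B}.

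\subsection{Topological results}\label{SS:Top}
Let $X^H$ be the poset of cells of $\Delta^H$ with spherical index set, ordered by inclusion of cosets. Its minimal elements are chambers of $\Delta^H$, and we call them {\it spherical chambers}.

\begin{prop}\label{P:Top}
The map $G(T)\to G$ is injective for spherical $T$. The poset $X^H$ is nonempty and contractible, and any two spherical chambers are joined by rotations.
\end{prop}

\begin{proof}
If $G$ is finite, then $X^H$ has a greatest element and the first two assertions are clear. Otherwise we argue as in \cite[\S4.4]{CD} and \cite{G1}. The groups $G(T)$ with $T$ spherical form a simple complex of groups over the Davis chamber of $W(R)$, with direct limit $G$. Give the Davis chamber the Moussong metric. In the local development, the link of the vertex $T$ is the spherical join of $\Delta(T)$ and the link of $T$ in the nerve of $W(R)$. The first factor is CAT(1) by (F5), and the second by Moussong's lemma \cite[Appendix~I]{D}. By \cite[Theorem~II.12.28]{BH} the groups $G(T)$ embed in $G$ and the development is CAT(0).

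The development is the order complex of the poset of spherical cells, and the fixed set of $H$ is the order complex of $X^H$. The fixed set of a finite group of isometries of a complete CAT(0) space is nonempty and convex, so $X^H$ is contractible.

Since $X^H$ is connected, any two spherical chambers are joined by a sequence of such chambers in which consecutive terms lie in a common element of $X^H$. Apply Proposition~\ref{P:Sph}(iii) in the links of these elements.
\end{proof}

\subsection{The action on chambers}\label{SS:Act}
Fix a spherical chamber $c_0$ whose index set $J$ is coherent. By Lemma~\ref{L:Graph}, the ends of an odd edge of $\Gamma^J$ have equal labels, so $\Gamma^J$ is a diagram. Put $G'=G(\Gamma^J)$.

A {\it framed chamber} is a pair $(c,f)$, where $c=gG_K$ is a spherical chamber and $f\colon\Gamma^J\to\Gamma^K$ is an isomorphism. For a vertex $a$ of $\Gamma^J$ put
\begin{equation}\label{E:Act}
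(c,f)\,a=(c\,\delta_{K+f(a)},\ \tau\circ f),
\end{equation}
where $\tau$ belongs to the move of $K$ in the direction $f(a)$. The set $K$ is reached from $J$ by moves (Proposition~\ref{P:Top}), so coherence makes the right side a framed chamber. The operation keeps the panel $gG_{K+f(a)}$, and it is invertible.

\begin{lem}
Equation \eqref{E:Act} defines a right action of $G'$.
\end{lem}

\begin{proof}
If $\theta=\theta_J(a)=\theta_K(f(a))$ is finite, then $a^\theta$ returns $c$ to itself by Proposition~\ref{P:Sph}(ii). It also returns $f$ to itself, because $f(a)$ is determined by the index sets of the chamber and the panel, and the other values of $f$ do not change.

Suppose that $\mu=\mu_J(a,b)$ is finite, so that $T=K+f(a)+f(b)$ is spherical. Applying $aba\cdots$ ($\mu$ letters) makes moves $K=K_0\to K_1\to\cdots\to K_\mu$ in directions $u_0,\ldots,u_{\mu-1}$. It takes $gG_K$ to $g\nu_0\cdots\nu_{\mu-1}G_{K_\mu}$, where $\nu_i=\delta_{K_i}^{-1}\delta_{K_i+u_i}$ is given by a reduced word for $w_{K_i}w_{K_i+u_i}$.

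Perform the same steps in the Coxeter complex of $W(T)$. They walk along the circle fixed by $W(K)$, from the edge $W(K)$ to the opposite edge, passing $\mu$ vertices. The reduced word of a step describes a gallery that crosses exactly the hyperplanes containing the vertex being passed but not the whole circle. A hyperplane not containing the circle meets it in two opposite vertices, so it is crossed exactly once. Hence the concatenated word is a reduced word for $w_Kw_T$ (compare \cite{BrH}), and $\nu_0\cdots\nu_{\mu-1}=\delta_K^{-1}\delta_T$.

The word $bab\cdots$ walks along the other half of the circle, so it gives the same chamber. It also gives the same frame, because the $2\mu$ vertices of the circle serve alternately as pivots for $a$ and for $b$.
\end{proof}

For $x\in G'$ write $(c_0,\mathrm{id})\,x=(c_x,f_x)$, and let $K_x$ be the index set of $c_x$. By Proposition~\ref{P:Top}, every spherical chamber is some $c_x$. Define an order-preserving map
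\[
\Phi\colon\Delta(\Gamma^J)\to\Delta^H,\qquad
\Phi(xG'_A)=\text{the face of $c_x$ with index set $K_x\cup f_x(A)$}.
\]
This is well defined because the generators in $A$ do not change that face.

\begin{lem}\label{L:Phi}
Suppose that $\Gamma^J$ has vertex set $R\setminus J$ and that $x\mapsto c_x$ is a bijection from $G'$ onto the set of all chambers of $\Delta^H$. Suppose also that any two chambers in a cell of $\Delta^H$ are joined by rotations inside that cell. Then $\Phi$ is an isomorphism.
\end{lem}

\begin{proof}
Every cell of $\Delta^H$ is a face of some $c_x$, so $\Phi$ is surjective. Let $\Phi(yG'_B)\subset\Phi(xG'_A)$. The rotations inside $\Phi(xG'_A)$ are given by the generators in $A$, so $c_y=c_{xz}$ for some $z\in G'_A$. Hence $y\in xG'_A$. Comparing index sets gives $f_y(B)\subset f_y(A)$, so $yG'_B\subset xG'_A$.
\end{proof}

\begin{prop}\label{P:Free}
The map $x\mapsto c_x$ is a bijection from $G'$ onto the set of spherical chambers. If $R$ is spherical, then $\Phi$ is an isomorphism.
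\end{prop}

\begin{proof}
{\it A covering argument.} Let $\mathcal T$ be a family of spherical sets that is closed under taking subsets and contains all the sets $K_x+f_x(a)$. Let $X$ be the poset of cells of $\Delta^H$ with index set in $\mathcal T$, and put $X'=\Phi^{-1}(X)$. Assume that $X$ is connected and simply connected, and that the second assertion of the proposition holds for the link of each element of $X$. We claim that $\Phi\colon X'\to X$ is an isomorphism. The first assertion then follows by comparing minimal elements.

Take $\xi=xG'_A\in X'$. The elements of $X'$ above $\xi$ and the elements of $X$ above $\Phi(\xi)$ both correspond to the sets in $\mathcal T$ that contain $K_x\cup f_x(A)$. For the elements below, consider the maps
\[
\Delta(\Gamma^J|_A)\longrightarrow X'_{\leq\xi}\overset{\Phi}{\longrightarrow}X_{\leq\Phi(\xi)},
\]
where $\Gamma^J|_A$ is the subdiagram on $A$ and the first map takes $yG'_B$ to $xyG'_B$. The first map is surjective and order preserving. Coherence passes to subdiagrams, so the composite is an isomorphism by assumption. Hence both maps are isomorphisms.

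So $\Phi$ is an isomorphism on the star of every vertex of the order complex of $X'$, and it is therefore a covering. The poset $X'$ is connected, since $x$ and $xa$ both lie below $xG'_a\in X'$. The claim follows.

{\it Spherical $R$.} We use induction on $k=|R\setminus J|$. By Proposition~\ref{P:Sph}(iii) and Lemma~\ref{L:Phi} it is enough to show that the surjection $x\mapsto c_x$ is injective. The case $k=0$ is trivial, and the case $k=1$ is Proposition~\ref{P:Sph}(ii).

For $k=2$ use Lemma~\ref{L:Graph}. In case (i) the graph $\Delta^H$ is a join of two sets, and the two cyclic factors of $G'$ act on them separately, as for $k=1$. In case (ii) the generators act by right multiplication by $u$ and $v$. In case (iii) the two sets have the same finite size.

For $k\geq3$ let $\mathcal T$ be the family of proper subsets of $R$. Then $X$ is the poset of nonempty simplices of $\Delta^H$, which is simply connected by Proposition~\ref{P:Sph}(i). The covering argument applies by induction.

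{\it General $R$.} Let $\mathcal T$ be the family of all spherical sets. Then $X=X^H$ is contractible, and the covering argument applies by the spherical case.
\end{proof}

\subsection{Parabolic subgroups}\label{SS:Par}
The cells with nonspherical index set are handled by the next result.

\begin{prop}\label{P:Par}
The map $G(I)\to G$ is injective for every $I\subset R$. Every chamber of $\Delta^H$ is spherical, and any two chambers in a cell of $\Delta^H$ are joined by rotations inside that cell.
\end{prop}

\begin{proof}
For the first assertion we may assume that $G$ is infinite. Enlarge $\Gamma$ by a vertex $z$ with $p_z=2$, where $m_{zu}=2$ for $u\in I$ and $m_{zu}=\infty$ otherwise. The new diagram $\widetilde\Gamma$ is mild. All moves of $\{z\}$ are trivial, so $\{z\}$ is coherent, and $\widetilde\Gamma^z$ is the subdiagram on $I$. Apply Proposition~\ref{P:Free} to the subgroup $\langle z\rangle$ and the chamber $\langle z\rangle$. For $x\in G(I)$ we have $c_x=\bar x\langle z\rangle$, where $\bar x$ is the image of $x$ in $G(\widetilde\Gamma)$. Hence $G(I)\to G(\widetilde\Gamma)$ is injective, and this map factors through $G$.

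The link of a cell $gG_I$ of $\Delta^H$ is now $\Delta(I)^{g^{-1}Hg}$. Proposition~\ref{P:Top}, applied to the subdiagram on $I$, gives the other assertions.
\end{proof}

In the terminology of \cite{PST}, this says that mild diagrams are tame.

\subsection{Proof of Theorem~\ref{T:B}}\label{SS:B}
Necessity rests on a symmetry of Milnor fiber complexes. Here $\Gamma$ need not be mild.

\begin{lem}\label{L:Hom}
Suppose that $\Delta^H$ is a Milnor fiber complex, and let $c=gG_K$ be one of its chambers. Then each panel of $c$ contains a second chamber. If $c'=c\,\delta_{K+u}$ is a rotation of $c$, then some automorphism of $\Delta^H$ takes, for every $A\subset R\setminus K$, the face of $c$ with index set $K\cup A$ to the face of $c'$ with index set $K'\cup\tau(A)$.
\end{lem}

\begin{proof}
Every generator $a$ of a Shephard group is nontrivial, as the abelianization shows. So in a Milnor fiber complex a panel $x\langle a\rangle$ contains at least two chambers. The group $x\langle a\rangle x^{-1}$ permutes them transitively and fixes every face of the panel.

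Since $\Delta^H$ is pure, $c'$ is a chamber. Hence some automorphism takes $c$ to $c'$ and fixes the vertices of $gG_{K+u}$. It takes the remaining vertex of $c$ to the remaining vertex of $c'$, which gives the statement about faces.
\end{proof}

We now prove the theorem. The set $J$ is spherical by Proposition~\ref{P:Par}. If $J$ is coherent and every $J+u$ is spherical, then Propositions~\ref{P:Free} and~\ref{P:Par} supply the hypotheses of Lemma~\ref{L:Phi}. Hence $\Delta^H\cong\Delta(\Gamma^J)$.

Conversely, suppose that $\Delta^H$ is a Milnor fiber complex. Let $c=hG_K$ be any chamber. Every set reached from $J$ by moves occurs as such a $K$.

\subsubsection*{Vertices.}
If some $K+u$ were not spherical, then $c$ would have no rotation inside $hG_{K+u}$. By Proposition~\ref{P:Par} it would be the only chamber in that panel, contrary to Lemma~\ref{L:Hom}. So every $K+u$ is spherical.

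\subsubsection*{Vertex labels.}
The panel $hG_{K+v}$ contains $\theta_K(v)$ chambers, by Proposition~\ref{P:Sph}(ii). So by Lemma~\ref{L:Hom} all moves preserve vertex labels.

\subsubsection*{Edge labels.}
Let $T=K+u+v$ with $u,v$ distinct and not in $K$. The link of $hG_T$ is a graph, and we claim that its girth is $2\mu_K(u,v)$.

Suppose that $T$ is spherical. Moves inside $T$ preserve the single edge label, since the corresponding circles are translates of one another. So $K$ is coherent in the subdiagram on $T$, and by Proposition~\ref{P:Free} the link is the complex of the diagram $\Gamma^K|_{\{u,v\}}$. If $\mu_K(u,v)=2$, this is a complete bipartite graph, of girth $4$. Otherwise the vertex labels are finite by Lemma~\ref{L:Graph}, and (F4) gives the claim.

Suppose that $T$ is not spherical. All vertices and edges of the link are spherical cells, by the first step. So the link is contractible by Proposition~\ref{P:Top}, applied to the subdiagram on $T$. It is a tree, and the claim holds.

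By Lemma~\ref{L:Hom} all moves preserve edge labels. Hence $J$ is coherent.\qed

\section{Walls}\label{S:Walls}
\noindent
Now $\Gamma$ is any diagram with finite vertex labels. Call $(s,t,u)$ a {\it wild path} if
\[
m_{st}=3,\qquad m_{su}=2,\qquad m_{tu}\in\{3,4,5\},\qquad p_s\geq3.
\]
If $\Gamma$ has no wild path, then the list of finite Coxeter diagrams shows that every connected spherical subdiagram with at least three vertices defines a Coxeter group or some $G(q,1,n)$. So $\Gamma$ is mild. We rule out wild paths in \S\ref{SS:Wild}, using the representations of \S\ref{SS:Rep}, and prove Theorem~\ref{T:A} in \S\ref{SS:A}. The last subsection concerns Milnor walls.

\subsection{Representations}\label{SS:Rep}
We use the reflection representation of Coxeter and Koster \cite{C,K}, with the eigenvalues left free. For $x\in R$ choose $\lambda_x\in\CC$ so that $\zeta_x=\lambda_x^2$ satisfies $\zeta_x^{p_x}=1\neq\zeta_x$, and so that $\lambda_x=\lambda_y$ whenever $m_{xy}$ is odd. Put $a_{xx}=1-\zeta_x$. For $x\neq y$ put $a_{xy}=0$ if $m_{xy}\in\{2,\infty\}$, and otherwise choose $a_{xy}=a_{yx}$ with
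\[
a_{xy}^2=-\zeta_x-\zeta_y-2\lambda_x\lambda_y\cos(2\pi/m_{xy}).
\]
On the vector space with basis $(e_x)_{x\in R}$ define $\rho(x)e_y=e_y-a_{xy}e_x$. Let $P_{xy}$ be the plane spanned by $e_x$ and $e_y$.

\begin{lem}\label{L:Rep}
The map $\rho$ extends to a representation of $G$. If $3\leq m=m_{xy}<\infty$, then $\rho(xy)$ has eigenvalues $-\lambda_x\lambda_y e^{\pm2\pi i/m}$ on $P_{xy}$.
\end{lem}

\begin{proof}
Each $\rho(x)$ is a reflection with eigenvalue $\zeta_x$, and $\rho(x),\rho(y)$ commute if $a_{xy}=0$. Let $3\leq m<\infty$. On $P_{xy}$ the product $\rho(x)\rho(y)$ has trace $\zeta_x+\zeta_y+a_{xy}^2$ and determinant $\zeta_x\zeta_y$, which gives the eigenvalues.

If $m$ is even, then the $(m/2)$-th power of this product is a scalar on $P_{xy}$. It is conjugate to the same power of $\rho(y)\rho(x)$, so the two are equal. If $m$ is odd, let $\sigma$ interchange $e_x$ and $e_y$, and put $B=\rho(x)\sigma$ on $P_{xy}$. Then $B^2=\rho(x)\rho(y)$ and $\det B=-\zeta_x$, so the eigenvalues of $B$ have ratio $e^{\pm2\pi i/m}$. Hence $B^m$ is a scalar. It commutes with $\sigma$, and this is the braid relation on $P_{xy}$.

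If $a_{xx}a_{yy}\neq a_{xy}^2$, then $P_{xy}$ has a complement fixed by $\rho(x)$ and $\rho(y)$, so the braid relation holds everywhere. This inequality holds for generic $\lambda_x,\lambda_y$ (equal if $m$ is odd), and the argument did not use that they are roots of unity. The remaining cases follow by continuity.
\end{proof}

For $t\neq u$ let $N(t,u)$ be the number of cells $gG_t$ and $gG_u$ that lie in $G_{\{t,u\}}$ and are fixed by $t$.

\begin{lem}\label{L:N}
Suppose that $3\leq m_{tu}<\infty$ and that $N=N(t,u)$ is finite. Put $\delta=\delta_{\{t,u\}}$. Then $N$ is even if $m_{tu}$ is odd, and $\rho(\delta)^N=1$ for every $\rho$ as above with $a_{tu}\neq0$.
\end{lem}

\begin{proof}
Right multiplication by $\delta$ permutes the $N$ cells. Consider an orbit of size $j$, containing a cell with index set $\{x\}$, and write $\{x,y\}=\{t,u\}$. If $m_{tu}$ is odd, then $j$ is even, because the index sets alternate. In any case $\delta^j$ commutes with $y$ and lies in $G_x$.

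If $\rho(\delta^j)\neq1$, then $\rho(\delta^j)-1$ has image $\CC e_x$, and $\rho(y)$ must preserve this line. It does not, since $a_{tu}\neq0$. So $\rho(\delta)^j=1$, and $N$ is the sum of these numbers $j$.
\end{proof}

\subsection{Wild paths}\label{SS:Wild}

\begin{prop}\label{P:Wild}
If each wall of $\Delta$ is a Milnor fiber complex, then $\Gamma$ has no wild path.
\end{prop}

\begin{proof}
Let $m_{xy}$ be odd and let $u\notin\{x,y\}$. Put $\delta=\delta_{\{x,y\}}$. By Lemma~\ref{L:Hom}, an automorphism of $\Delta^x$ takes the panel $G_{\{x,u\}}$ to the panel $\delta G_{\{y,u\}}$. Left translation by $\delta$ takes $\Delta^y$ to $\Delta^x$. Counting chambers in these panels gives
\begin{equation}\label{E:N}
N(x,u)=N(y,u).
\end{equation}

Suppose that $(s,t,u)$ is a wild path. Put $p=p_s=p_t\geq3$ and $q=p_u$. A representation $\rho$ with primitive eigenvalues shows that $G_{\{s,u\}}\cong\ZZ/p\times\ZZ/q$. Hence $N(s,u)=q$.

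{\it Case 1: a path of odd edges joins $s$ to $u$.} Then $q=p$. Let $v$ be the vertex before $u$ on a shortest such path, so that $m=m_{vu}$ is odd. By \eqref{E:N} we have $N(v,u)=p$, and Lemma~\ref{L:N} shows that $p$ is even. Since $p>2$, we may take $\zeta_v=\zeta_u=\zeta=-e^{2\pi i/p}$. Then $a_{vu}^2=-2\zeta(1+\cos(2\pi/m))\neq0$. By Lemma~\ref{L:Rep}, the element $\delta_{\{v,u\}}^2=(vu)^m$ acts on $P_{vu}$ as the scalar $(-\zeta)^m=e^{2\pi im/p}$. So $\delta_{\{v,u\}}^p$ acts as $-1$, contrary to Lemma~\ref{L:N}.

{\it Case 2: there is no such path.} Then $m_{tu}=4$, and we may choose $\zeta=\zeta_s=\zeta_t$ and $\xi=\zeta_u$ independently. We have $a_{tu}^2=-\zeta-\xi$, and $\delta_{\{t,u\}}=(tu)^2$ acts on $P_{tu}$ as $-\zeta\xi$. By \eqref{E:N} we have $N(t,u)=q$. So Lemma~\ref{L:N} gives $\rho(tu)^{2q}=1$ whenever $\xi\neq-\zeta$.

Take $\zeta=e^{2\pi i/p}$. The choice $\xi=e^{2\pi i/q}$ shows that $(-\zeta)^q=1$. Since $\zeta^2\neq1$, the number $-\zeta^{-1}$ is a $q$-th root of unity different from $1$ and from $-\zeta$. Now take $\xi=-\zeta^{-1}$. Then $\rho(tu)$ has finite order, and its eigenvalues on $P_{tu}$ are $1$ and $-1$.

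If $\rho(tu)w=w$, then $\rho(u)w-w=\rho(t)^{-1}w-w$ lies in $\CC e_u\cap\CC e_t=0$. So the fixed space of $\rho(tu)$ is the intersection of the fixed hyperplanes of $\rho(t)$ and $\rho(u)$. These are distinct, because $a_{us}=0\neq a_{ts}$. Hence $\rho(tu)-1$ has rank $2$, and its image is $P_{tu}$. But a linear map $L$ of finite order has no nonzero fixed vector in the image of $L-1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}\label{SS:A}
The only nontrivial moves of singletons are the moves $\{s\}\to\{t\}$ with $m_{st}$ odd, and for these $\tau(t)=s$. Table~\ref{Table} shows that $\theta_s(t)=\theta_t(s)$ and $\mu_s(t,u)=\mu_t(s,u)$. So (a) and (b) together say that every singleton $\{s\}$ is coherent and every $\{s,u\}$ is spherical. Also, $G_s$ is a chamber of the wall of each nontrivial power of $s$.

Suppose that each wall is a Milnor fiber complex. Then $\Gamma$ is mild by Proposition~\ref{P:Wild}, and Theorem~\ref{T:B} gives (a) and (b).

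Conversely, assume (a) and (b). Suppose that $(s,t,u)$ is a wild path, and put $p=p_t$, $q=p_u$, $m=m_{tu}$. Then $\theta_t(u)=\theta_s(u)=q$, which by Table~\ref{Table} means that
\[
m(q-1-q/p)=2q-4.
\]
The left side is at least $3(2q/3-1)=2q-3$, so this is impossible. Hence $\Gamma$ is mild. By Theorem~\ref{T:B} the wall of each nontrivial power of $s$ is isomorphic to $\Delta(\Gamma^s)$, and every wall is a translate of one of these.\qed

\subsubsection*{Proof of the corollary.}
Let $s$ be an end vertex on an edge $\{s,t\}$ labeled $3$. In $D_4$, $F_4$, and $H_4$ the values of $(\mu_s,\mu_t)$ on the other two vertices are $(2,3)$, $(3,4)$, and $(5,6)$. In $G_{25}$ and $G_{26}$ the values of $(\theta_s,\theta_t)$ on the third vertex are $(3,4)$ and $(2,3)$. So (b) fails in these five cases.

For finite $G$, condition (a) holds and (b) can be checked one component at a time. A component with none of the five subdiagrams has at most two vertices, or is of type $H_3$, $A_n$, or $G(q,1,n)$. Table~\ref{Table} shows that these satisfy (b).\qed

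\subsection{Milnor walls}
Miller calls a wall a {\it Milnor wall} if its chambers with certain prescribed index sets generate a Milnor fiber complex of the same dimension. According to \cite[Theorem~2]{M}, all walls of a finite group are Milnor walls unless $D_4$, $F_4$, or $H_4$ is a subdiagram. We have not used that statement, and it needs the following correction.

\begin{prop}
In $G_{26}$, the wall of a reflection of order $3$ is not a Milnor wall.
\end{prop}

\begin{proof}
We may take the reflection to be $r_1$. The wall is a graph with $72$ edges \cite[\S2.4]{M}, and their index sets are $\{r_1\}$ and $\{r_2\}$. By Proposition~\ref{P:Sph} there are three kinds of vertices. Those with index set $\{r_1,r_2\}$ meet two edges of each kind, so there are $36$ edges of each kind. Those with index set $\{r_1,r_3\}$ meet two edges, both of the first kind. Those with index set $\{r_2,r_3\}$ meet three edges, all of the second kind.

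The whole wall is not a Milnor fiber complex, by Theorem~\ref{T:B}. The edges of the second kind form a graph in which every edge has ends of valences $2$ and $3$. If it were a Milnor fiber complex, its diagram would be $2[m]3$. But the finite groups of this form have orders $6,18,48,144,720$, and none has order $36$.

The edges of the first kind form a graph of valence $2$, which can be a Milnor fiber complex only if it is a single cycle. The element $r_3$ commutes with $r_1$, so it acts on this graph. It fixes the vertex $G_{\{r_1,r_3\}}$ and interchanges the two edges there. It also fixes the translates of that vertex by the six scalars in $G_{26}$, and these translates are distinct. A nontrivial automorphism of a cycle fixes at most two vertices, so the graph is not a single cycle.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}l}
\toprule
Subdiagram on $\{s,u\}$, with $m_{su}<\infty$ & $\theta_s(u)$\\
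\midrule
$m_{su}=2$ & $p_u$\\
$m_{su}\geq3$ and $\varepsilon>0$ & $4/\varepsilon$\\
$m_{su}\geq3$ and $\varepsilon\leq0$ & $\infty$\\
\midrule
Coxeter diagram on $\{s,u,v\}$ & $\mu_s(u,v)$\\
\midrule
$m_{su}=m_{sv}=2$ & $m_{uv}$\\
any other disconnected spherical diagram & $2$\\
$A_3$, $B_3$, $H_3$ & $3$, $4$, $6$\\
not spherical & $\infty$\\
\bottomrule
\end{tabular}
\medskip
\caption{The labels of $\Gamma^s$. Here $\varepsilon=2-m_{su}(1-1/p_s-1/p_u)$.}
\label{Table}
\end{table}

\end{document}
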